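\documentclass[onecolumn,amsmath,amssymb,nofootinbib,aps,pre,showpacs]{revtex4}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\ep}{\varepsilon}
\begin{document}

\title{Wavelet estimation of scaling exponents of every order from a single time series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a discrete wavelet estimator of the multifractal exponents $h(q)$ of a time series with an unknown polynomial trend. Fluctuations at two scales are normalized by those of a reference window, and the result is extrapolated to infinite separation of the windows. For log-infinitely divisible cascades whose generator has all exponential moments, and for the associated random walks, we prove that one record of length $N$ determines $h(q)$ at any real $q\neq0$ with error $N^{-1/2}$ times a power of $\ln N$. This includes the orders at which sample moments linearize and those at which ordinary moments diverge. We also prove that no estimator can improve the power of $N$ over the class of walks. On the binomial series the method is exact, with one Daubechies filter for both signs of $q$.
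\end{abstract}

\pacs{05.45.Df, 05.45.Tp, 02.50.Tt}
\maketitle

The intermittency of turbulent, physiological and financial signals is commonly described by the generalized Hurst exponents $h(q)$. These are measured through wavelet transform modulus maxima \cite{wtmm}, multifractal detrended fluctuation analysis (MF-DFA) \cite{mfdfa}, or wavelet leaders and $p$-leaders \cite{lead}. Manimaran, Panigrahi and Parikh \cite{mpp} proposed to remove the trend with Daubechies wavelets and to take moments of the residual. Their numerical test on the binomial series was accurate for $q>0$. For $q<0$ it needed a different wavelet and left errors as large as $0.27$. Random cascades pose a further difficulty for methods based on sample moments. At large $|q|$ the moments are governed by events too rare to occur in the record, and the measured exponents converge to wrong values.

In this note we give a procedure which removes both difficulties. After recalling the scaling models and the known results, we define the estimator and check it on the binomial series. We then prove the main result, Eq.~(\ref{main}), an error bound of order $N^{-1/2}$, up to logarithms, at every $q$. A lower bound of order $N^{-1/2}$ follows. All results are analytical.

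We begin with the standard stationary model of a multifractal signal \cite{bm}. On the set of intervals $[u,u+l)$ of the time axis consider the measure
\begin{equation}
\mu(du\,dl)=du\,\big[\,l^{-2}\,\mathbf 1_{l<T}\,dl+T^{-1}\delta_T(dl)\big],
\end{equation}
where $T$ is the integral scale. For $l<T$, the intervals longer than $l$ have intensity $1/l$ per unit of either endpoint, whatever the value of $T$. Let $\Lambda$ be a random measure on this set, independent on disjoint subsets, with $\E e^{p\Lambda(S)}=e^{\varphi(p)\mu(S)}$ and
\begin{equation}
\varphi(p)=\frac{\sigma^2}{2}p(p-1)+\int\big[e^{pz}-1-p(e^z-1)\big]\nu(dz).
\end{equation}
We assume that $\varphi$ is finite on the real line and that $\varphi'(1)<1$. Otherwise $\sigma$ and the L\'evy measure $\nu$ are arbitrary, so the log-normal and log-Poisson models are included. Let $\omega_\ell(t)$ be the value of $\Lambda$ on the intervals longer than $\ell$ which contain $t$. The cascade is $M(dt)=\lim_{\ell\to0}e^{\omega_\ell(t)}dt$.

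We use the following known facts \cite{bm,bj}. For an interval $I$ with $|I|\le T$, one has $\E M(I)=|I|$, and all negative moments of $M(I)$ are finite. A moment of order $p>1$ is finite if and only if $\varphi(p)<p-1$. For $0<r<1$,
\begin{equation}
\big(M[0,rt]\big)_{t\le T}\stackrel{\rm law}{=}re^{\Omega_r}\big(M[0,t]\big)_{t\le T},\qquad \E e^{p\Omega_r}=r^{-\varphi(p)},
\label{scal}
\end{equation}
with $\Omega_r$ independent of $M$.

The observed series is
\begin{equation}
x_t=A\,y_t+P(t),\qquad t=0,\dots,N-1,
\end{equation}
with unknown amplitude $A>0$ and unknown polynomial $P$. We treat two cases. For the \emph{measure}, $y_t=M[t,t+1]$ with $\varphi\not\equiv0$, and we put $\kappa=1$. For the \emph{walk}, $y_t=\xi_t\,M[t,t+1]^{1/2}$, and we put $\kappa=1/2$. Here the $\xi_t$ are standard Gaussian variables, independent of each other and of $M$. The exponents to be found are
\begin{equation}
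\zeta(q)=qh(q)=\tau(q)+1=\kappa q-\varphi(\kappa q).
\end{equation}

Sample moments give $\zeta(q)$ only between two critical orders. Outside this range the measured function is linear in $q$ \cite{molchan,ow,lac}. A record of length $N=T^{1+\chi}$ widens the range, for measures, to $q\varphi'(q)-\varphi(q)<1+\chi$, and the same restriction holds for wavelet coefficients \cite{bghm}. Let $q_\chi$ be the upper end of this range. The sharpest nonparametric rates that we know of are those of Lude\~na and Soulier \cite{ls}, who use the ratio of sample moments at two scales studied in \cite{ow}. For the measure they prove consistency for $0<q<q_\chi$, and a central limit theorem with error of order $N^{-1/2}T^{[\varphi(2q)-2\varphi(q)]/2}$ for $0<4q<q_\chi$. They do not treat negative orders or trends. Higher orders can be inferred if a parametric form of $\varphi$ is assumed, as in \cite{bkm}.

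The idea that local ratios give access to orders beyond the critical ones is due to the multiplier method of Chhabra and Sreenivasan \cite{cs}. Related ideas are the averaging of estimates over sub-records \cite{vf}, the use of multi-point correlations \cite{wsg}, and the calculation of shell model exponents from multiplier statistics \cite{mt}. For stationary cascades, however, the observed multipliers are correlated and depend on position, so that their moments do not give the exponents \cite{jsg}. Sub-record averaging also reduces the variance at the price of a bias \cite{vf}. Our main step is to show that, for a suitable local ratio, the bias is an analytic function of the inverse distance between two windows. It can then be removed using distances which grow only as a power of $\ln N$.

We now describe the procedure. Let $g_0,\dots,g_{n-1}$ be the high-pass filter of the Daubechies wavelet Db-$n$ \cite{daub}. We need only that $g_0\ne0$ and that the filter annihilates polynomials of degree less than $n/2$. Take $n>2\deg P$, and let $b>n$ and $K$ be powers of two. At scales $s=1,2$ define the coefficients and the local fluctuation by
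\begin{equation}
d_s(t)=\sum_{i=0}^{n-1}g_i\sum_{l=0}^{s-1}x_{t+si+l},\qquad
R_s(t)=\prod_{j=0}^{K-1}\big|d_s(t+sjb)\big|^{1/K}.
\end{equation}
The trend drops out of $d_s$ exactly. The geometric mean, a device borrowed from multipower variation \cite{bns}, controls both very small and very large coefficients. Cut the record into blocks of length $w=2Kb$, and in block $i$ put
\begin{equation}
U_i=R_2(iw)^q,\qquad V_i=\tfrac12\big[R_1(iw)^q+R_1(iw+w/2)^q\big].
\end{equation}
Each block is normalized by a reference block, separated from it by $L$ blocks:
\begin{equation}
z_N(L)=\log_2\frac{\sum_i U_i/V_{i+L+1}}{\sum_i V_i/V_{i+L+1}} .
\label{zN}
\end{equation}
The sums run over all such pairs in the record. Finally, let $k\ge2$ be the least integer with $k^k\ge\sqrt N$. The estimator is $\hat h(q)=\hat\zeta(q)/q$, where
\begin{equation}
\hat\zeta(q)=\sum_{j=1}^k c_j\,z_N(L_j),\qquad L_j=\Big\lceil \frac{k^4}{j^2}\Big\rceil,\qquad c_j=\prod_{i\ne j}\frac{L_j}{L_j-L_i}.
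\label{est}
\end{equation}
This is Richardson extrapolation to $1/L=0$. By Lagrange's formula, $\sum_jc_j=1$ and $\sum_jc_jL_j^{-l}=0$ for $1\le l<k$. The estimator does not depend on $A$ or $P$.

Consider first the binomial series with weights $m_0+m_1=1$. Let $\#i$ be the number of ones in the binary expansion of $i$. If $t$ is a multiple of $sb$, then $d_s(t)$ is the mass of $[t,t+sb)$ times $m_0^{\log_2b}\sum_ig_ir^{\#i}$, where $r=m_1/m_0$. A similar factorization is known for MF-DFA \cite{vt}. The polynomial in $r$ has constant term $g_0$, so it vanishes for only finitely many $r$. For Db-4 it is $(1-r)(g_0-g_3r)$, with $g_0/g_3=2\pm\sqrt3$ according to the orientation of the filter. Away from these zeros, each $R_s$ entering $U_i$ or $V_i$ is the mass of its window times one positive constant, the same for $s=1$ and $s=2$. Hence $U_i/V_i=2/(m_0^q+m_1^q)$ in every block, and
\begin{equation}
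\hat\zeta(q)=1-\log_2(m_0^q+m_1^q)
\end{equation}
as soon as the sums in Eq.~(\ref{zN}) are nonempty. This is the exact exponent. For the weights $3/4$ and $1/4$, Db-4 thus gives the analytical values tabulated in \cite{mpp} at every $q\neq0$. For example, it gives $h(-1)=1.4150$, where the wavelet value reported there is $1.6806$.

We turn to the random cascades. Put $a=1$ for the walk and $a=1/[5+2\varphi(-1)]$ for the measure. Also put
\begin{equation}
p=\kappa q,\qquad \Phi(p)=\varphi(p)+\varphi(-p),\qquad \Delta=\Phi(2p)-2\Phi(p).
\end{equation}
By convexity, $\varphi(-1)\ge0$ and $\Delta\geq0$. Our main result is the following.

\emph{Let $q$ be any real number and let $K>4|q|/a$. There are constants $C$ and $N_0$, depending only on $\varphi$, $q$, $K$, $b$ and the filter, such that}
\begin{equation}
\Prob\big(|\hat\zeta(q)-\zeta(q)|>\delta\big)\le\frac{C\,(\ln N)^{4+4\Delta}}{N\delta^2}
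\label{main}
\end{equation}
\emph{for all $N\ge N_0$, all $0<\delta\le1$ and all $T>(k^4+2)w$.}

Since $k=O(\ln N)$, the condition on $T$ covers records lying within one integral scale, as well as every regime $N=T^{1+\chi}$. Table~\ref{tab} compares the bound with the earlier ones. The proof has four steps. We set $A=1$ and $P=0$, and $C$, $c$ denote positive constants which may change from line to line.

\begin{table}[h]
\begin{tabular}{lll}
\hline\hline
Estimator & Orders covered & Order of the error\\
\hline
Logarithm of a sample moment \cite{ls}\quad & $0<q<q_\chi$ & $1/\ln N$\\
Ratio of sample moments \cite{ls} & $0<q<q_\chi/4$\quad & $N^{-1/2}\,T^{\sigma^2q^2/2}$\\
Eq.~(\ref{est}) & any real $q$ & $N^{-1/2}(\ln N)^{2+4\sigma^2q^2}$\\
\hline\hline
\end{tabular}
\caption{Error in $\zeta(q)$ for the log-normal measure with $N=T^{1+\chi}$. Here $q_\chi=\sqrt{2(1+\chi)}/\sigma$.}
\label{tab}
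\end{table}

(i) We first show that the local fluctuation has enough moments and carries the right exponent:
\begin{equation}
\E R_2^{\,r}=2^{\zeta(r)}\,\E R_1^{\,r}<\infty\qquad\text{for } |r|<aK,\quad T\ge w .
\label{mom}
\end{equation}
By Eq.~(\ref{scal}), $R_1$ has the law of $(e^{\Omega_{1/2}}/2)^\kappa R_2$, with independent factors. This gives the equality, and it remains to prove that $\E R_1^r$ is finite at fixed $T$.

Write $M=e^{\omega_1}M'$, where $M'$ is built from the intervals of length at most 1. Let $\omega^*=\sup_{[0,w]}|\omega_1|$. The process $\omega_1(t)-\omega_1(0)$ is the difference of two L\'evy processes, which collect the left and the right endpoints in $(0,t]$. By Doob's inequality, $\omega^*$ has all exponential moments. The supports of the $K$ coefficients in $R_1$ are at least one unit apart, so the coefficients are independent given $\omega_1$. It therefore suffices to prove, for one coefficient $d=d_1(0)$, that
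\begin{equation}
\E\big(|d|^{u}\,\big|\,\omega_1\big)\le Ce^{\omega^*}\qquad\text{for }|u|<a .
\label{cond}
\end{equation}
For $u\ge0$ this follows from $\E M'(I)=|I|$ and Jensen's inequality. For $u<0$ we use, for $I\subset[0,1]$,
\begin{equation}
\E\big(M(I)^{-1}\,\big|\,\omega_1\big)\le e^{\omega^*}\,\E M'(I)^{-1}\le e^{\omega^*}\,\frac{\E M(I)^{-1}}{\E e^{-\omega^*}}\le Ce^{\omega^*}|I|^{-1-\varphi(-1)} .
\label{neg}
\end{equation}
For the walk, $d$ is centered Gaussian given $M$, with variance at least $g_0^2M[0,1]$. Equation~(\ref{cond}) follows.

For the measure we must control cancellations in $d$. Divide $[0,1]$ into $J$ equal cells $I_j$, with middle thirds $I_j'$. Let $S_j$ be the set of intervals which start in the first third of $I_j$ and end in its last third. Then $\mu(S_j)=\ln(4/3)$. If $\sigma>0$, let $\gamma_j$ be the centered Gaussian part of $\Lambda(S_j)$. By Gaussian projection it contributes $\gamma_jf_j(t)$ to the field, independently of the rest. Here $f_j(t)$, the fraction of $S_j$ covering $t$, is nonnegative, vanishes outside $I_j$ and equals 1 on $I_j'$. If $\sigma=0$, choose a compact set of jump sizes of one sign, excluding 0 and of positive $\nu$-measure, and let $\gamma_j$ be the Poisson configuration of such jumps in $S_j$. In both cases, let $\tilde M$ be $M$ with the contributions of all $\gamma_j$ divided out. It is independent of the $\gamma_j$.

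Condition on everything except the $\gamma_j$. Then $d$ is a constant plus $g_0\sum_jM(I_j)$, and the terms of this sum are independent. In the Gaussian case consider the two events $\gamma_j\le0$ and $\gamma_j\ge1$. In the Poisson case consider the events that $\gamma_j$ is empty and that it is not. Each has probability at least some $\pi_0>0$ independent of $J$. The values of $M(I_j)$ on one event differ from those on the other by at least $c\tilde M(I_j')$.

The Kolmogorov--Rogozin inequality \cite{rog} states that, if each of $J$ independent variables gives probability at most $1-\pi_0$ to every interval of a given length, then their sum gives probability at most $C(\pi_0J)^{-1/2}$ to every such interval. It applies to the length $2\delta$ unless $\tilde M(I_j')\le C\delta$ for some $j$. Now $M(I'_j)$ is $\tilde M(I_j')$ times an independent factor whose law does not depend on $J$, so Eq.~(\ref{neg}) also holds for $\tilde M(I_j')$. Markov's inequality gives
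\begin{equation}
\Prob\big(|d|\le\delta\,\big|\,\omega_1\big)\le CJ^{-1/2}+C\delta\,e^{\omega^*}J^{2+\varphi(-1)} .
\end{equation}
For $\delta\le1$ and $J=\lceil\delta^{-2a}\rceil$, this is at most $Ce^{\omega^*}\delta^a$. This proves Eq.~(\ref{cond}), and hence Eq.~(\ref{mom}).

(ii) We next determine how the correlation of two blocks depends on their distance. Let $F\ge0$ and $G\ge0$ be functions of the data in blocks $0$ and $L+1$. Suppose that they are homogeneous in $M$, of degrees $p$ and $-p$, and have a finite moment of some order greater than 2. We claim that there is a function $\mathcal A$, analytic and bounded for $|\ep|<1/4$ and independent of $L$ and $T$, such that
\begin{equation}
\E(FG)=(eL)^{\Phi(p)}\mathcal A(1/L),\qquad \mathcal A(0)=(eT/w)^{-\Phi(p)}\,\E F\;\E G,
\label{an}
\end{equation}
whenever $4<L<T/w-2$.

In this step we take $w$ as the unit of length, and place the blocks at $[-1,0]$ and $[L,L+1]$. Call an interval long if its length exceeds this unit, and let $\omega$ be the field of the long intervals. For $x,y\in(0,1)$, let $X(dx)$ be $\Lambda$ on the long intervals starting at $-x$, and let $Y(dy)$ be $\Lambda$ on those ending at $L+y$. By homogeneity, $Fe^{-p\omega(0)}$ depends only on $X$, on the long intervals ending in the first block, and on the short intervals and the noise of that block. The last three ingredients are independent of $X$, of $\omega(0)$ and of everything affecting the second block. Averaging over them leaves a function $f(X)\ge0$, which does not depend on $L$ or $T$. In the same way, $Ge^{-p\omega(L)}$ gives a function $g(Y)\ge0$.

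The long intervals containing $0$ but not $L$ have $\mu$-measure $\ln(eL)$, and so do those containing $L$ but not $0$. Thus
\begin{equation}
\E(FG)=\E\big[e^{p\omega(0)-p\omega(L)}f(X)g(Y)\big]=(eL)^{\Phi(p)}\,\E_L(fg),
\label{tilt}
\end{equation}
where $\E_L$ refers to the normalized law with weight $e^{p\omega(0)-p\omega(L)}$. Under this law $\Lambda$ is still independent on disjoint sets. Its exponent becomes $\varphi_{\pm p}(\theta)=\varphi(\theta\pm p)-\varphi(\pm p)$ on the two sets just named, and remains $\varphi$ elsewhere.

Let $\E_\infty$ refer to independent $X$ and $Y$ of unit intensity, with exponents $\varphi_p$ and $\varphi_{-p}$. Weighting by $e^{p\omega(0)}$ alone gives $\E F=(eT/w)^{\varphi(p)}\E_\infty f$, and likewise $\E G=(eT/w)^{\varphi(-p)}\E_\infty g$. The law of $X$ under $\E_\infty$ has density $e^{pX(0,1)-\varphi(p)}$ with respect to its original law. This density and $e^{-p\omega(0)}$ have all moments. The inequalities of Jensen and H\"older therefore give $\|f\|^2:=\E_\infty f^2<\infty$, and similarly $\|g\|<\infty$.

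To find the dependence on $L$, put $\ep=1/L$ and $\rho(x)=1/(L+x)=\ep/(1+\ep x)$, and define
\begin{equation}
D(\theta,\eta)=\varphi(\theta+\eta)-\varphi(\theta)-\varphi(\eta)=\sigma^2\theta\eta+\int(e^{\theta z}-1)(e^{\eta z}-1)\,\nu(dz).
\end{equation}
Among the long intervals starting at $-x$, those ending before $L$ have intensity $1-\rho(x)$ and exponent $\varphi_p$. The others have intensity $\rho(x)$ and exponent $\varphi(\theta)=\varphi_p(\theta)-D(\theta,p)$. Of these, the ones ending at $L+y$ are shared with $Y$ and have density $\rho(x+y)^2$. The description of $Y$ is symmetric. For purely imaginary step functions $\theta(x)$ and $\eta(y)$, set
\[
f_\theta=e^{\int\theta\,dX-\int\varphi_p(\theta)dx},\qquad g_\eta=e^{\int\eta\,dY-\int\varphi_{-p}(\eta)dy}.
\]
Adding the contributions of the classes of intervals, we get
\begin{equation}
\E_L(f_\theta g_\eta)=\exp\Big[-\!\int\!\rho(x)D(\theta(x),p)\,dx-\!\int\!\rho(y)D(\eta(y),-p)\,dy+\!\iint\!\rho(x+y)^2D(\theta(x),\eta(y))\,dx\,dy\Big].
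\label{char}
\end{equation}
The right side is analytic for complex $|\ep|<1/4$. To pass from exponentials to $f$ and $g$ we need a bound in terms of $L^2$ norms. We obtain it from the Fock space representation of a L\'evy process \cite{fock}.

Define the vectors $e_p(\theta)=\big(\sigma\theta,\;e^{pz/2}(e^{\theta z}-1)\big)$ in $\mathbb C\oplus L^2(\nu)$. With a dot denoting the bilinear product, $e_p(\theta)\cdot e_{-p}(\eta)=D(\theta,\eta)$. Also $\|e_{-p}(p)\|^2=\|e_p(-p)\|^2=\Phi(p)$. In the space $\mathcal H=L^2\big([0,1];\mathbb C\oplus L^2(\nu)\big)$ put
\[
\alpha=e_p(\theta(\cdot)),\qquad\beta=e_{-p}(\eta(\cdot)),\qquad v=-\rho\,e_{-p}(p),\qquad v'=-\rho\,e_p(-p),
\]
and let $\mathcal K$ be the integral operator with scalar kernel $\rho(x+y)^2$. The exponent in Eq.~(\ref{char}) is then $\alpha\cdot v+\beta\cdot v'+\alpha\cdot\mathcal K\beta$. For $|\ep|<1/4$ we have $|\rho|\le1/2$ on $[0,2]$. Hence $\|\mathcal K\|\le1/4$ and $\|v\|^2,\|v'\|^2\le\Phi(p)/4$.

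Let $\Exp\,\alpha=\bigoplus_{l\ge0}\alpha^{\otimes l}/\sqrt{l!}$, so that $\langle\Exp\,\alpha,\Exp\,\alpha'\rangle=e^{\langle\alpha,\alpha'\rangle}$. Directly from the definitions,
\begin{equation}
\E_\infty\big(f_\theta\overline{f_{\theta'}}\big)=\exp\int\big[\varphi_p(\theta+\bar\theta')-\varphi_p(\theta)-\varphi_p(\bar\theta')\big]dx=e^{\langle\alpha,\alpha'\rangle}.
\end{equation}
Thus $f_\theta\mapsto\Exp(\alpha/\sqrt2)\otimes\Exp(\alpha/\sqrt2)$ extends to a linear isometry. Pair the first factor with $\Exp(\sqrt2\,v)$, whose norm is $e^{\|v\|^2}$. This shows that
\[
f_\theta\mapsto e^{\alpha\cdot v}\,\Exp(\alpha/\sqrt2)
\]
extends to a linear map of norm at most $e^{\Phi(p)/4}$. The same holds for $g_\eta\mapsto e^{\beta\cdot v'}\Exp(\beta/\sqrt2)$. Pairing the two images through the contraction $\bigoplus_l(2\mathcal K)^{\otimes l}$ gives exactly the right side of Eq.~(\ref{char}). That expression therefore defines a bilinear form $B_\ep$ on finite sums $\tilde f$, $\tilde g$ of exponentials, analytic in $\ep$, with
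\begin{equation}
|B_\ep(\tilde f,\tilde g)|\le e^{\Phi(p)/2}\,\|\tilde f\|\,\|\tilde g\|\qquad\text{for }|\ep|<1/4 .
\end{equation}

Finite sums of exponentials are dense in $L^2$ of any finite measure on the paths of $X$, and likewise for $Y$. So $B_\ep$ extends to all square integrable functions, and it stays analytic because the convergence is uniform in $\ep$. For bounded $f$ and $g$, approximation in $L^2$ of the sum of the marginal laws under $\E_L$ and $\E_\infty$ gives $B_{1/L}(f,g)=\E_L(fg)$. Truncation and monotone convergence extend this identity to our nonnegative $f$ and $g$. Finally, $B_0(f,g)=\E_\infty f\,\E_\infty g$. With Eq.~(\ref{tilt}), this proves Eq.~(\ref{an}) for $\mathcal A(\ep)=B_\ep(f,g)$.

(iii) We now bound the statistical error, returning to the original units. Let $Z_i$ be either $U_i/V_{i+L+1}$ or $V_i/V_{i+L+1}$. Since $aK>4|q|$, step (i) shows that $U_i$, $V_i$ and $1/V_i$ have a finite moment of some order greater than 4. Step (ii) applies to them, and to their squares with $2p$ in place of $p$. For large $L$ it gives
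\begin{equation}
\E Z_i\ge cL^{\Phi(p)},\qquad \E Z_i^2\le CL^{\Phi(2p)},
\label{Z}
\end{equation}
uniformly in $T$.

Group the intervals according to the pair of blocks containing their endpoints, and attach the noise of a block to the group with both endpoints in it. The groups are independent. If an interval has no endpoint in blocks $i,\dots,i+L+1$, it either misses all of them or covers all of them. In the second case its multiplier cancels in $Z_i$. Each group therefore affects at most $2(L+2)$ of the $Z_i$, however long its intervals are.

The Hoeffding decomposition \cite{es} writes $Z_i-\E Z_i=\sum_SZ_{i,S}$, where $S$ runs over nonempty sets of groups. Terms with different $S$ are orthogonal, also for different $i$, and $Z_{i,S}=0$ unless every group in $S$ affects $Z_i$. For each $S$, at most $2(L+2)$ terms are nonzero. By the Cauchy--Schwarz inequality,
\begin{equation}
\mathrm{Var}\sum_iZ_i=\sum_S\E\Big(\sum_iZ_{i,S}\Big)^2\le2(L+2)\sum_i\mathrm{Var}\,Z_i .
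\end{equation}
For $L\le k^4$, each sum in Eq.~(\ref{zN}) has at least $cN$ identically distributed terms. By Eq.~(\ref{Z}), its relative deviation from its mean has $L^2$ norm at most $CL^{(1+\Delta)/2}N^{-1/2}$. Let $W$ be the total of the absolute relative deviations of the $2k$ sums used in Eq.~(\ref{est}). Since $k\ln k\le C\ln N$,
\begin{equation}
(\E W^2)^{1/2}\le \frac{Ck^{2+2\Delta}}{\sqrt N}\sum_{j=1}^kj^{-1-\Delta}\le\frac{C(\ln N)^{2+2\Delta}}{\sqrt N}.
\label{W}
\end{equation}

(iv) It remains to control the extrapolation. Without rounding of the $L_j$, the weights would have modulus
\begin{equation}
\prod_{i\ne j}\frac{i^2}{|i^2-j^2|}=\frac{2\,(k!)^2}{(k-j)!\,(k+j)!}\le2 .
\end{equation}
The unrounded distances are at least $k^2$ and differ from each other by more than $2k$. Rounding thus multiplies a weight by at most $(1+k^{-2})^{k-1}(1-1/2k)^{-(k-1)}<3$. Hence $|c_j|\le6$.

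Let $\mathcal A_U$ and $\mathcal A_V$ be the functions of step (ii) for the numerator and the denominator of Eq.~(\ref{zN}). Both are positive at $0$, so $z(\ep)=\log_2[\mathcal A_U(\ep)/\mathcal A_V(\ep)]$ is analytic and bounded in some disc $|\ep|\le r_0$. By Eqs.~(\ref{an}) and (\ref{mom}),
\begin{equation}
z(0)=\log_2(\E U_0/\E V_0)=\zeta(q).
\end{equation}
The weights cancel the Taylor terms of orders $1$ to $k-1$, and $1/L_j\le k^{-2}$. For large $k$, Cauchy's estimate of the remainder gives
\begin{equation}
\Big|\sum_jc_j\,z(1/L_j)-\zeta(q)\Big|\le Ck\,(r_0k^2)^{-k}\le Ck^{-k}\le CN^{-1/2}.
\end{equation}
Replacing the sums in $z_N(L)$ by their means gives $z(1/L)$. Since $|\log_2(1+u)|\le3|u|$ for $|u|\le1/2$, we have $|\hat\zeta(q)-\zeta(q)|\le18W+CN^{-1/2}$ whenever $W\le1/2$. Equation~(\ref{W}) and Chebyshev's inequality complete the proof of Eq.~(\ref{main}).

The rate survives smooth trends which are not polynomials. Take $A=1$ and $T\le N$, and add to the data $Q(t/N)$, where $Q$ has $n/2$ bounded derivatives. Each coefficient changes by $O(N^{-n/2})$. By Eqs.~(\ref{scal}) and (\ref{cond}), $\E|d_s|^{-u}\le CT^{\varphi(-\kappa u)}\le CN^{\varphi(-1)}$ for $0<u<a$. The probability that some coefficient has modulus below $N^{-(n-1)/2}$ is then at most $CN^{1+\varphi(-1)-u(n-1)/2}$. If $a(n-1)>2+2\varphi(-1)$, this tends to zero for $u$ close to $a$. Outside that event every coefficient changes by a relative amount $O(N^{-1/2})$, so $\hat\zeta$ changes by $O(kN^{-1/2})$. For a walk with $\varphi(-1)<1/2$, Db-4 is sufficient.

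We finally show that the power of $N$ cannot be improved over the class of walks. Consider the log-Poisson walks with
\begin{equation}
\varphi(p)=\lambda\big(2^{-p}-1+p/2\big),\qquad \tfrac12\le\lambda\le1,\qquad T=N,\qquad A^2=(eT)^{-\lambda/2},\qquad P=0 .
\end{equation}
\emph{For each $q\ne0,2$ there is $c>0$ such that, for large $N$, every estimator of $\zeta(q)$ errs by at least $cN^{-1/2}$ with probability at least $1/4$, for some member of this family.} The two excluded exponents, $\zeta(0)=0$ and $\zeta(2)=1$, are the same for all walks.

To prove this, first keep only the intervals longer than $\ell$, where $0<\ell<1$. They form a Poisson process of intensity $\lambda\mu$. The density of $A^2M$ at a point is $\ell^{-\lambda/2}$, halved once for each interval covering the point. Let $\Psi$ be a function of the data with $|\Psi|\le1$. Write $H(v)=\E(\Psi|M)$, where now $v_t=A^2M[t,t+1]$ denotes the conditional variance of $x_t$. The function $H$ is smooth, and $v_t\partial_tH$ is bounded. The derivative of a Poisson expectation with respect to $\lambda$ is the $\mu$-integral of the mean effect of adding one point \cite{lp}. Adding an interval $I$ multiplies $v_t$ by $1-u_t$, where
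\[
u_t=\frac{M(I\cap[t,t+1])}{2M[t,t+1]}\le\frac12 .
\]

The intervals longer than 1 which meet the record have total $\mu$-measure $N+\ln(eT)$. If $n_1$ is their number, their contribution to $d\,\E\Psi/d\lambda$ equals $\E[\Psi(n_1-\E n_1)]/\lambda$, which is at most $C\sqrt N$ in modulus. The shorter intervals, together with the factor $\ell^{-\lambda/2}$, contribute
\begin{equation}
\int_{\ell<|I|\le1}\mu(dI)\;\E\Big[H\big(v(1-u)\big)-H(v)+\sum_tu_tv_t\partial_tH(v)\Big].
\label{short}
\end{equation}
Here we used $\int u_t\,\mu(dI)=\frac12\ln(1/\ell)$. The likelihood ratio for the change of variances is
\[
\prod_t(1-u_t)^{-1/2}\exp\Big[-\frac{u_t\xi_t^2}{2(1-u_t)}\Big],
\]
with at most two nontrivial factors. The bracket in Eq.~(\ref{short}) equals $\E(\Psi r_I|M)$, where $r_I$ is this ratio minus its first order Taylor polynomial in $u$. We have $\E(r_I|M)=0$ and $|r_I|\le C(\sum u_t^2)(1+\sum\xi_t^4)$, with sums over the cells met by $I$.

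The law of $u_t$ is the same for all $T\geq2$, since intervals covering the whole cell cancel. We may thus bound it at $T=2$. The truncated cascade is a conditional expectation of the full cascade with $\lambda=1$, for which $\varphi(8)=3+2^{-8}<7$. By the inequalities of H\"older and Jensen, and by Eq.~(\ref{scal}),
\begin{equation}
(\E u_t^4)^{1/2}\le\big(\E M(I)^8\big)^{1/4}\big(\E M[t,t+1]^{-8}\big)^{1/4}\le C|I|^{2-(3+2^{-8})/4}\le C|I|^{6/5}.
\end{equation}
Let $\Sigma_t=\int r_I\,\mu(dI)$, taken over the intervals in Eq.~(\ref{short}) which start in $[t,t+1)$. Since $\int_0^1l^{6/5}l^{-2}dl<\infty$, we have $\E\Sigma_t^2\le C$, uniformly in $\ell$, $\lambda$ and $N$. Given $M$, the $\Sigma_t$ are centered, and any two with indices at least 2 apart are independent. Hence Eq.~(\ref{short}), which equals $\E(\Psi\sum_t\Sigma_t)$, is also at most $C\sqrt N$ in modulus.

Integrate in $\lambda$ and let $\ell\to0$, using bounded convergence for $H$. The laws of the data at $\lambda$ and $\lambda'$ are then within $C\sqrt N|\lambda-\lambda'|$ in total variation. This is at most $1/2$ when $|\lambda-\lambda'|$ is a small multiple of $N^{-1/2}$. Any test between the two values then fails with probability at least $1/4$ under one of them. Since $\zeta(q)$ is affine in $\lambda$, with nonzero slope for $q\neq0,2$, the lower bound follows.

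In conclusion, linearization and the divergence of moments do not limit the exponents that can be recovered from one record of a cascade. A locally normalized wavelet fluctuation, extrapolated in the distance to its reference window, recovers $\zeta(q)$ at any real order in the presence of trends, with no parametric assumption on $\varphi$. Its error is $N^{-1/2}$ up to logarithms, whereas the earlier rates lose a power of $T$ and hold on a restricted range of $q$. The result is asymptotic. The constant and the power of the logarithm can be large at high $|q|$, and we make no claim about performance on short records. The proof assumes exact scaling down to the sampling step and a finite $\varphi$, which excludes measurement noise and non-Gaussian log-stable cascades. For the measure, the choice of $K$ also requires an upper bound on $\varphi(-1)$.

\end{document}
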